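\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Toral nodal domains near the Planck scale]{A short proof of the Planck-scale law for nodal domains of toral eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sartori's asymptotic formula for the number of nodal domains of a flat toral eigenfunction in balls slightly larger than the Planck scale. We count nodal domains by integrating the reciprocal of their area, so no bound on the nodal length of the eigenfunction is needed. The theorems on spectral correlations and quasi-correlations are replaced by one elementary lemma. The proof saves a power of the logarithm of the eigenvalue, and it gives a relative error $o(1)$ even when the Nazarov--Sodin constant tends to zero.
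\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nodal domains and the Random Wave Model}
The \emph{nodal domains} of a Laplace eigenfunction on a compact surface are the connected components of the set where it does not vanish. By Courant's theorem and Weyl's law, their number is at most of the order of the eigenvalue. Berry's Random Wave Model \cite{Be}, combined with the results of Nazarov and Sodin on Gaussian fields \cite{NS1,NS2}, suggests that typically the two are asymptotically proportional.

On the torus $\TT^2=\RR^2/\ZZ^2$, this was confirmed for deterministic eigenfunctions by Bourgain \cite{Bo} and by Buckley and Wigman \cite{BW}. Sartori \cite{S1} extended the law to every ball whose radius is slightly above the wavelength. Our aim is a simpler proof of his theorem.

\subsection{Statement of main results}
Let $S$ be the set of positive integers that are sums of two squares. For $E\in S$ put $\cE=\cE(E)=\{\xi\in\ZZ^2:|\xi|^2=E\}$ and $N=N(E)=\#\cE$. With $e(t)=e^{2\pi it}$, the real normalised eigenfunctions of eigenvalue $4\pi^2E$ are
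\begin{equation}\label{f}
f(x)=\sum_{\xi\in\cE}a_\xi e(\langle\xi,x\rangle),\qquad a_{-\xi}=\overline{a_\xi},\qquad \sum_{\xi\in\cE}|a_\xi|^2=1.
\end{equation}
We attach to $f$ a probability measure on the unit circle and a number $K\ge1$:
\[
\mu_f=\sum_{\xi\in\cE}|a_\xi|^2\delta_{\xi/\sqrt E},\qquad K=N\max_{\xi\in\cE}|a_\xi|^2.
\]
Fix any function $u$ with $u(N)=o(N^\rho)$ for every $\rho>0$, and call $f$ \emph{flat} if $K\le u(N)$.

Let $\cN_f(s,z)$ count the nodal domains of $f$ contained in the ball $B(s,z)$ of radius $s$ and centre $z$. When $s>1/2$ the ball does not embed in $\TT^2$, and we count on $\RR^2$. The Nazarov--Sodin constant $c_{NS}(\mu)$ is the mean number of nodal domains per unit area of the Gaussian field with spectral measure $\mu$; see \eqref{cNS}. The following is \cite[Theorem 1.1]{S1}.

\begin{thm}[Sartori]\label{main}
There is a set $S'\subset S$ of relative density one with the following property. For every $\epsilon>0$, as $E\to\infty$ in $S'$,
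\[
\cN_f(s,z)=c_{NS}(\mu_f)\,\pi s^2E\,(1+o(1))
\]
uniformly over flat $f$, radii $s>E^{-1/2+\epsilon}$ and centres $z\in\TT^2$.
\end{thm}

We obtain it in a quantitative form.

\begin{thm}\label{quant}
There are a set $S'\subset S$ of relative density one and absolute constants $c,C_0>0$ with the following property. If $E\in S'$ and $f$ in \eqref{f} has $K\le(\log E)^c$, then
\begin{equation}\label{additive}
\frac{\cN_f(s,z)}{\pi s^2E}=c_{NS}(\mu_f)+O\big((\log E)^{-c}\big)
\end{equation}
for all $z\in\TT^2$ and $s\ge E^{-1/2}\exp((\log E)^{5/6})$. Moreover,
\begin{equation}\label{positive}
c_{NS}(\mu_f)\gg K^{-C_0}.
\end{equation}
\end{thm}

\begin{rem}
Flatness allows $\mu_f$ to concentrate on two slowly shrinking opposite arcs, and then $c_{NS}(\mu_f)\to0$ by \cite[Section 1.2]{KW}. An error $o(s^2E)$, such as the one in \cite[Section 5]{S1}, need not be smaller than the main term in that case. This is why we keep track of the rate and prove \eqref{positive}. A reader who assumes $c_{NS}(\mu_f)\gg1$ can skip Theorem \ref{EH} and Section \ref{sec:lower}.
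\end{rem}

\subsection{Counting by area}
To count nodal domains locally, one has to control the long ones. In \cite{S1} this is done by a small-scale version of Yau's bound for the nodal length, which rests on the Nazarov--Tur\'an inequality. We instead give each point the weight $1/|D|$, where $|D|$ is the area of the nodal domain containing it. The weight is bounded, by the Faber--Krahn inequality, so the few points near which $f$ does not look Gaussian can be ignored. Long domains then have to be controlled only for the Gaussian field, where Rice's formula suffices.

\subsection{De-randomisation by blocks}
Bourgain's idea is to view $y\mapsto f(x+y/\sqrt E)$, with $x$ random, as a random field. In \cite{Bo,BW,S1} one groups the frequencies into short arcs, replaces each arc by a plane wave, computes the joint moments of the amplitudes, and then undoes the discretisation. In small balls the moments require both the correlation estimates of \cite{BB,Bo} and the quasi-correlation estimates of \cite{BMW}.

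We group the frequencies by their large Gaussian prime factors. A union bound shows that the resulting pieces of $f$ are almost independent, and Lindeberg's replacement argument then applies to their sum. Additive relations inside a block do not have to be counted: Zygmund's $L^4$ inequality is all that we need there.

\subsection{Related results}
The later paper \cite{RS} phrases de-randomisation as weak convergence, but keeps the arcs and the moments, and localises the count through the doubling index. The paper \cite{S3} takes its de-randomisation from \cite{S1}.

Several of our ideas come from earlier work. Splitting off one Gaussian prime and restricting its argument is the method of \cite{BB,BMW}; see also \cite{S2}. Nazarov and Sodin noted that their constant is an expected reciprocal area \cite[Section 1.1.3]{NS2}, and Kurlberg and Wigman \cite{KW} used Rice's formula to obtain uniformity in $\mu$. Our stability argument adapts those of \cite{NS1,NS2}. The combination of smoothing, Lindeberg replacement and coupling follows the proof of Yurinskii's coupling in \cite[Chapter 10]{P}. The proof of \eqref{positive} traps a nodal domain inside a circle, as in \cite{NS1,IR}, and uses the measure of minimal variance studied in \cite{AMS}. No result of these works is assumed in the proofs.

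\subsection{Notation}
All constants implied by $O$, $\ll$ and $\gg$ are absolute. Balls are open, $B(r)=B(r,0)$, and $|D|$ is the area of $D\subset\RR^2$. We identify $\RR^2$ with $\mathbb C$ and $\ZZ^2$ with $\ZZ[i]$. A \emph{wave} is a real solution of $\Delta g+4\pi^2g=0$ on $\RR^2$, and $\cN(g,T)$ is the number of its nodal domains contained in $B(T)$.

\section{Preliminaries}

\subsection{Number theoretic background}
We use Landau's estimate $\#(S\cap[1,X])\asymp X/\sqrt{\log X}$ and the standard bound \cite{HR}
\begin{equation}\label{HR}
\sum_{n\le X}g(n)\ll\frac{X}{\log X}\exp\Big(\sum_{p\le X}\frac{g(p)}p\Big)
\end{equation}
for multiplicative functions $0\le g\le1$. Throughout the paper,
\[
\ell=\lceil\log E\rceil,\qquad L=\lfloor\ell^{2/3}\rfloor.
\]

\begin{lem}\label{blocks}
For all $E$ in a density one subset of $S$, we have $N\le\ell^{3/5}$, and $\cE$ has a partition into $M\ge\ell^{1/20}$ blocks $\cE_j=-\cE_j$ of equal size with the following property. If $\xi_1,\dots,\xi_n\in\cE$ with $n\le L$, and the terms lying in some block have a nonzero sum, then
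\[
|\xi_1+\dots+\xi_n|\ge\sqrt E\exp(-\ell^{4/5}).
\]
\end{lem}

\begin{proof}
Consider the $E\in S$ with a given large value of $\ell$, and put $X=e^\ell$ and $Y=\exp(\ell^{3/4})$. By Landau's estimate we may discard $o(X\ell^{-1/2})$ of them.

Since $\sum_{E\le X}N(E)\ll X$, only $O(X\ell^{-3/5})$ have $N>\ell^{3/5}$. Only $O(X/\ell)$ are divisible by a square $d^2$ with $d>\ell$. Let $k=k(E)$ be the number of primes $p>Y$ dividing $E$. By \eqref{HR} and Mertens' estimate for the primes $p\equiv1\pmod4$,
\[
\sum_{E\in S,\ E\le X}2^{-k(E)}\ll\frac X\ell(\log Y)^{1/2}\Big(\frac{\ell}{\log Y}\Big)^{1/4}=X\ell^{-9/16}.
\]
As $9/16-1/20>1/2$, only $o(X\ell^{-1/2})$ have $2^k<\ell^{1/20}$. We discard these three sets.

Each prime $p>Y$ dividing $E$ now divides it exactly once, so $p\equiv1\pmod 4$. Fix a factorisation $p=\varpi\overline\varpi$ for every prime $p\equiv1\pmod4$. If $E=pm$ with $p>Y$, then $\cE$ is the disjoint union of $\varpi\cE(m)$ and $\overline\varpi\cE(m)$. We also discard $E$ unless
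\begin{equation}\label{split}
\max(|\varpi A_1|,|\overline\varpi A_2|)\le Y|\varpi A_1+\overline\varpi A_2|
\end{equation}
for all such $p$ and all $A_1,A_2$ that are sums of at most $L$ elements of $\cE(m)$.

To count the failures, fix $m\le X/Y$. Since $N(m)+1\le\ell$, there are at most $\ell^{2L}$ pairs $(A_1,A_2)$. For each pair, the failure of \eqref{split} confines $\varpi/\overline\varpi$ to an arc of length $O(1/Y)$. Distinct primes $p_1,p_2\le X/m$ satisfy
\[
\Big|\frac{\varpi_1}{\overline\varpi_1}-\frac{\varpi_2}{\overline\varpi_2}\Big|
=\frac{|\varpi_1\overline\varpi_2-\varpi_2\overline\varpi_1|}{\sqrt{p_1p_2}}\ge\frac mX,
\]
because the numerator is the modulus of a nonzero Gaussian integer. So each arc accounts for $O(1+X/(mY))=O(X/(mY))$ primes. Summing over $m$, we have discarded $O(X\ell^{2L+1}/Y)=o(X\ell^{-1/2})$ integers.

For the remaining $E$, write $E=E_0p_1\cdots p_k$ with all $p_i>Y$. The blocks are the $M=2^k$ sets $\eta\,\cE(E_0)$, where $\eta$ is a product of one factor from each pair $\{\varpi_i,\overline\varpi_i\}$.

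Take a list of at most $L$ points of $\cE$. By \eqref{split}, keeping only the terms divisible by $\varpi_i$, or only those divisible by $\overline\varpi_i$, gives a sum whose modulus is at most $Y$ times that of the original sum. After $k$ such steps we are left with the terms in any chosen block. Their sum is a multiple of $\eta$, so if it is nonzero then
\[
Y^k|\xi_1+\dots+\xi_n|\ge|\eta|=\sqrt{E/E_0}.
\]
Finally, write $E=d^2E'$ with $E'$ squarefree and $d\le\ell$. The odd prime factors of $E'$ are $1$ modulo $4$, so $E'$ has at most $\log_2N\le\log_2\ell$ prime factors. Hence $Y^k\sqrt{E_0}\le\ell\,Y^{\log_2\ell}\le\exp(\ell^{4/5})$.
\end{proof}

For \eqref{positive} we also need a classical equidistribution result. It follows from \cite[Theorem 1]{EH}, which allows any exponent below $\frac12\log\frac\pi2=0.225\ldots$ in place of $1/5$.

\begin{thm}[Erd\H{o}s--Hall]\label{EH}
For all $E$ in a density one subset of $S$, every arc of length $\theta$ contains at most $N(\theta/2\pi+(\log E)^{-1/5})$ of the points $\xi/\sqrt E$, $\xi\in\cE$.
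\end{thm}

\noindent\textbf{The set $S'$.} We take $S'$ to consist of the sufficiently large $E\in S$ for which the conclusions of Lemma \ref{blocks} and Theorem \ref{EH} hold.

\subsection{Gaussian fields and the Nazarov--Sodin constant}
From now on $\mu$ is a finitely supported probability measure on the unit circle, invariant under $\lambda\mapsto-\lambda$. Let $\zeta_\lambda$ be standard complex Gaussian variables, independent apart from the relations $\zeta_{-\lambda}=\overline{\zeta_\lambda}$. Put
\begin{equation}\label{field}
I(w)=\sum_\lambda\mu(\{\lambda\})^{1/2}\zeta_\lambda w(\lambda),\qquad F_\mu(y)=I\big(e(\langle\,\cdot\,,y\rangle)\big).
\end{equation}
Then $I$ is an isometry from $L^2(\mu)$ into $L^2(\PP)$, and $F_\mu$ is a stationary Gaussian wave of variance one. The gradient $\nabla F_\mu(y)$ is independent of $F_\mu(y)$, and $\EE|\nabla F_\mu(y)|^2=4\pi^2$. Normalising per unit area as in \cite{NS2,KW}, we set
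\begin{equation}\label{cNS}
c_{NS}(\mu)=\lim_{T\to\infty}\frac{\EE\,\cN(F_\mu,T)}{\pi T^2}.
\end{equation}
The existence of the limit is part of Lemma \ref{formula}.

Suprema will be bounded by Sobolev's inequality
\begin{equation}\label{sob}
\sup_{B(r)}|g|^2\ll\sum_{|\alpha|\le2}\int_{B(r)}|\partial^\alpha g|^2\qquad(r\ge1).
\end{equation}
The constant does not depend on $r$, since $B(r)$ is a union of unit balls.

\section{The nodal domain at the origin}

Let $g$ be a wave with $g(0)\ne0$. Let $D(g)$ be its nodal domain containing $0$, and let $D_r(g)$ be the component of $D(g)\cap B(r)$ containing $0$. Define
\[
\Phi_r(g)=\frac{\mathbf 1\{D(g)\subset B(r)\}}{|D(g)|},\qquad
\Phi(g)=\sup_r\Phi_r(g),\qquad
\Psi_r(g)=\frac1{|D_r(g)|},
\]
and let all three be zero if $g(0)=0$. Clearly $\Phi_r\le\Phi\le\Psi_r$. By the Faber--Krahn inequality, a bounded nodal domain of a wave has area $\gg1$, so $\Phi\ll1$. Since $1/|D|$ has integral one over $D$, for $T>r$ we have
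\begin{equation}\label{sandwich}
\int_{B(T-r)}\Phi_r(g(x+\cdot))\,dx\le\cN(g,T)\le\int_{B(T)}\Phi(g(x+\cdot))\,dx.
\end{equation}

In this section $F=F_\mu$. We prove two statements, both uniform in $\mu$.

\begin{prop}\label{stable}
Let $R\ge4$, let $G$ be a random wave defined on the same probability space as $F$, and put $\beta=\PP(\sup_{B(2R)}|G-F|\ge R^{-14})$. Then $\EE\,\Phi_R(G)$ and $\EE\,\Phi(G)$ both equal $c_{NS}(\mu)+O(\beta+1/R)$.
\end{prop}

\begin{prop}\label{lower}
There is an absolute constant $C_0\ge1$ with the following property. If $0<\theta\le1$ and every arc of length $\theta$ has $\mu$-measure at most $1/C_0$, then $c_{NS}(\mu)\gg\theta^{C_0}$.
\end{prop}

\subsection{Proof of Proposition \ref{stable}}
We begin with the Gaussian wave itself.

\begin{lem}\label{formula}
The limit \eqref{cNS} exists and equals $\EE\,\Phi(F)$. For $r\ge1$, both $\EE\,\Phi_r(F)$ and $\EE\,\Psi_r(F)$ equal $c_{NS}(\mu)+O(1/r)$.
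\end{lem}

\begin{proof}
Let $Q$ be a closed square of side $r/2$, and let $U$ be a component of $Q\cap\{F\ne0\}$. For $x\in U$ we have $U\subset B(r,x)$, so $(\Psi_r-\Phi_r)(F(x+\cdot))\le1/|U|$. If $U$ misses $\partial Q$, then it is a whole nodal domain and this difference is zero. Counting the components that meet $\partial Q$, we get
\[
\int_Q(\Psi_r-\Phi_r)(F(x+\cdot))\,dx\le1+\#\{y\in\partial Q:F(y)=0\}.
\]
By Rice's formula, $F$ has on average at most two zeros per unit length of a segment. Stationarity therefore gives $\EE\,\Psi_r(F)-\EE\,\Phi_r(F)\ll1/r$. To finish, take expectations in \eqref{sandwich} with $g=F$, and let $T\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Put $\delta=R^{-14}$ and $W=\{y\in B(R+2):|F(y)|\le\delta\}$, so that $\EE|W|\ll R^2\delta$. We first show that, with probability $1-O(1/R)$,
\begin{equation}\label{steep}
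|\nabla F|>2\delta\quad\text{on }W.
\end{equation}
By \eqref{sob} and Markov's inequality, the Hessian of $F$ has norm at most $R^2$ throughout $B(2R)$ with probability $1-O(R^{-2})$. If this holds and \eqref{steep} fails at $y_0$, then
\[
|F|\le R^2\delta\quad\text{and}\quad|\nabla F|\le2R^2\sqrt\delta
\]
on all of $B(\sqrt\delta,y_0)$. At a fixed point these two conditions are independent, and one partial derivative has variance at least $2\pi^2$, so together they have probability $O(R^4\delta^{3/2})$. The part of $B(2R)$ where they hold thus has expected area $O(R^6\delta^{3/2})$. Its area reaches $\pi\delta$ with probability $O(R^6\sqrt\delta)=O(1/R)$, as claimed.

Outside an event of probability $O(\beta+1/R)$ we now have \eqref{steep}, $|G-F|<\delta$ on $B(2R)$, and $|F(0)|>\delta$. Assume all three, and by symmetry let $F(0)>\delta$. Given $y\in B(R)$ with $F(y)>-\delta$, follow the flow of $\nabla F/|\nabla F|$ from $y$ until $F\ge\delta$, and call the endpoint $\Pi(y)$. By \eqref{steep}, this takes time less than one, and the flow crosses the level $\delta$ transversally. So $\Pi$ is continuous, moves points by less than one, and fixes the points outside $W$.

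Let $(g,g')$ be either $(F,G)$ or $(G,F)$. We have $F>-\delta$ on $D_R(g)$. The set $\Pi(D_R(g))$ is connected and contains $0$, and $g'>0$ on it. Hence
\begin{equation}\label{incl}
\Pi(D_R(g))\subset D(g').
\end{equation}
In particular $|D_R(g)|\le|D(g')|+|W|$. Since either $\Phi(g')=0$ or $|D(g')|\gg1$, it follows that
\[
\Phi(g')\le\Psi_R(g)+O(|W|).
\]
If moreover $D(F)\subset B(R-2)$, then \eqref{incl} gives $D_R(G)\subset B(R-1)$. In that case $D_R(G)=D(G)$ and $\Psi_R(G)=\Phi_R(G)$. Altogether,
\[
\Phi_{R-2}(F)-O(|W|)\le\Phi_R(G)\le\Phi(G)\le\Psi_R(F)+O(|W|).
\]
Take expectations, using $\Phi\ll1$ on the exceptional event, and apply Lemma \ref{formula}.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}\label{sec:lower}
We make $F$ positive on a circle by constraining a bounded number of Gaussian coordinates.

\begin{proof}
Identify $\lambda=e^{i\vartheta}$ with $\vartheta\in(-\pi,\pi]$. For $\phi\in[-\pi,\pi]$ put
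\[
H(\phi)=F(e^{i\phi}/2)=I(w_\phi),\qquad w_\phi(\vartheta)=\exp(i\pi\cos(\vartheta-\phi)).
\]
The mean of $w_\phi(\vartheta)$ in either variable is the Bessel value $J_0(\pi)=-0.304\ldots$, so $H$ has mean $J_0(\pi)F(0)$. If $H>0$ everywhere, then $F(0)<0$, and so $D(F)\subset B(1/2)$ and $\Phi(F)\ge1$. By Lemma \ref{formula},
\[
c_{NS}(\mu)\ge\PP(\min H>0).
\]

By compactness, there is a probability measure $\nu$ on $[-\pi,\pi]$ that minimises $t=\|\int H\,d\nu\|_{L^2(\PP)}$. Then $t=\|\psi\|_{L^2(\mu)}\le1$, where $\psi=\int w_\phi\,d\nu(\phi)$. The entire function $\psi$ is $O(1)$ on $|\vartheta|\le20$. It has mean $J_0(\pi)$ on $[-\pi,\pi]$, so $|\psi(\vartheta_0)|\ge0.3$ at some point $\vartheta_0$ of this interval. By Jensen's formula, the number $n$ of its zeros in $|\vartheta|\le4$ is at most an absolute constant $n_0\ge1$. We take $C_0=2n_0^2$.

Let $q$ be the monic polynomial with these $n$ zeros. Since $|q|\ge1$ on $|\vartheta|=5$, we have $|\psi/q|\le C$ inside this circle, with $C$ absolute. So $\log|Cq/\psi|$ is nonnegative and harmonic in $|\vartheta|<4$, and it is $O(1)$ at $\vartheta_0$. Harnack's inequality gives $|q|\ll|\psi|$ on $[-\pi,\pi]$. By hypothesis, at least half of the mass of $\mu$ lies at distance at least $\theta/2$ from all the zeros of $q$. Therefore
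\begin{equation}\label{t}
\theta^{n_0}\ll\|q\|_{L^2(\mu)}\ll t.
\end{equation}

By Hermite's interpolation formula, an entire function $w$ differs on $[-\pi,\pi]$ from a polynomial of degree less than $n$ by
\[
\frac{q(\vartheta)}{2\pi i}\oint_{|v|=5}\frac{w(v)\,dv}{q(v)(v-\vartheta)}.
\]
For $w=w_\phi$ and $w=\partial_\phi w_\phi$ this is $O(|q(\vartheta)|)$. Let $V$ be the real span of $\gamma_0=t^{-1}\int H\,d\nu$ and of the real and imaginary parts of $I(\vartheta^j)$, $0\le j<n$. By \eqref{t}, $H(\phi)$ and $H'(\phi)$ lie within $O(t)$ of $V$ in $L^2(\PP)$. Complete $\gamma_0$ to an orthonormal basis $\gamma_0,\dots,\gamma_m$ of $V$, where $m\le2n_0$, and write
\[
H(\phi)=\sum_{j=0}^mb_j(\phi)\gamma_j+\widetilde H(\phi),\qquad b_j(\phi)=\EE[H(\phi)\gamma_j]\in[-1,1].
\]
The standard Gaussians $\gamma_j$ and the process $\widetilde H$ are independent. Both $\widetilde H(\phi)$ and $\widetilde H'(\phi)$ have $L^2(\PP)$ norm $O(t)$, and $\max|\widetilde H|\le|\widetilde H(0)|+\int|\widetilde H'|$. So, for an absolute $C_1$, we have $\max|\widetilde H|\le C_1t$ with probability at least $1/2$.

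Moving $\nu$ towards the point mass at $\phi$ cannot decrease the variance of $\int H\,d\nu$. Hence $\EE[(H(\phi)-t\gamma_0)\gamma_0]\ge0$, that is, $b_0(\phi)\ge t$ for all $\phi$. It follows that $\min H>0$ whenever
\[
\max|\widetilde H|\le C_1t,\qquad|\gamma_1|,\dots,|\gamma_m|\le t,\qquad\gamma_0>C_1+m.
\]
This event has probability $\gg t^m\gg\theta^{2n_0^2}$, by \eqref{t}.
\end{proof}

\section{De-randomisation in shrinking balls}\label{sec:derand}

Let $E,f,s,z$ be as in Theorem \ref{quant}, with $c=1/2100$. Put
\[
R=\ell^{\,c},\qquad\tau=R^{-16},\qquad F=F_{\mu_f},\qquad G(y)=f(x+y/\sqrt E),
\]
where $x$ is uniformly distributed in $B(s,z)$. Note that $K\le R$ and $M\ge R^{105}$. We show that $F$ and $G$ have almost the same law once a small noise is added to each.

\subsection{Adding noise}
Both $F$ and $G$ take values in the finite-dimensional space $\cV$ of real trigonometric sums with frequencies in $\cE/\sqrt E$. We make $\cV$ Euclidean by setting
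\[
\|g\|^2=\sum_{|\alpha|\le4}\int_{B(2R)}|\partial^\alpha g|^2.
\]
Let $Z$ be an independent standard Gaussian vector in $\cV$. For $y\in B(2R)$ and $|\alpha|\le2$, the functional $g\mapsto\partial^\alpha g(y)$ has norm $O(1)$ by \eqref{sob}, so $\EE|\partial^\alpha Z(y)|^2\ll1$. A second use of \eqref{sob} gives
\begin{equation}\label{noise}
\EE\sup_{B(2R)}|Z|^2\ll R^2.
\end{equation}

Fix a Borel set $A\subset\cV$ and put $h(g)=\PP(g+\tau Z\in A)$. Differentiating the Gaussian density along a unit vector $v$ gives
\[
|\partial_v^nh(g)|=\tau^{-n}\big|\EE[\mathbf 1_A(g+\tau Z)\,\mathrm{He}_n(\langle Z,v\rangle)]\big|\le\tau^{-n}\sqrt{n!},
\]
since the Hermite polynomial $\mathrm{He}_n$ has Gaussian $L^2$ norm $\sqrt{n!}$. So $h(g+w)$ differs from the Taylor polynomial of degree $n-1$ at $g$ by at most
\begin{equation}\label{taylor}
(\|w\|/\tau)^n/\sqrt{n!}.
\end{equation}
We use this twice, with $n=L$ and with $n=3$.

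\subsection{Independent blocks}
Write $f=f_1+\dots+f_M$ according to the blocks of Lemma \ref{blocks}. Let $x_1,\dots,x_M$ be independent and uniform on $\TT^2$, and put
\[
G_j(y)=f_j(x_j+y/\sqrt E),\qquad G^*=G_1+\dots+G_M.
\]
Setting $x_1=\dots=x_M=x$ turns $G^*$ into $G$.

\begin{lem}\label{indep}
We have $\EE h(G)=\EE h(G^*)+O(1/R)$.
\end{lem}

\begin{proof}
Let $P$ be the Taylor polynomial of $h$ at $0$ of degree $L-1$. For all $x_1,\dots,x_M$ we have $\|G^*\|\ll R\sum|a_\xi|\le R\sqrt N$. Since $L!\ge(L/e)^L$ and $N/L\ll\ell^{-1/15}=R^{-140}$, the bound \eqref{taylor} gives
\[
|h(G^*)-P(G^*)|\le\big(O(R^{17}\sqrt{N/L})\big)^L\le2^{-L}.
\]
This covers $G$ as well, so it is enough to compare $\EE P(G)$ with $\EE P(G^*)$.

Now $P(G^*)$ is a polynomial of degree less than $L$ in the $N$ quantities $e(\langle\xi,x_j\rangle)$, $\xi\in\cE_j$. It is therefore a trigonometric polynomial on $(\TT^2)^M$ with at most $N^L$ terms. It is bounded by $2$, hence so are its coefficients, and its constant term is $\EE P(G^*)$. On setting every $x_j=x$, each other character becomes $e(\langle v,x\rangle)$ with $|v|\ge\sqrt E\exp(-\ell^{4/5})$, by Lemma \ref{blocks}. Its average over $B(s,z)$ is $O(1/(s|v|))$. Thus
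\[
|\EE P(G)-\EE P(G^*)|\ll\frac{N^L\exp(\ell^{4/5})}{s\sqrt E}\le\exp\big(2\ell^{4/5}-(\log E)^{5/6}\big)\ll\frac1R.\qedhere
\]
\end{proof}

\begin{lem}\label{lind}
We have $\EE h(G^*)=\EE h(F)+O(1/R)$.
\end{lem}

\begin{proof}
Take $F$ independent of $G^*$, and split the sum \eqref{field} along the blocks as $F=F_1+\dots+F_M$. The $F_j$ are independent, because the blocks are symmetric. The vectors $F_j$ and $G_j$ are centred and have the same covariance, namely $\sum_{\xi\in\cE_j}|a_\xi|^2e(\langle\xi,y-y'\rangle/\sqrt E)$.

Put $\sigma_j^2=\sum_{\xi\in\cE_j}|a_\xi|^2$, so that $\sum_j\sigma_j^2=1$ and $\sigma_j^2\le K/M\le R^{-104}$. Zygmund's inequality \cite{Z} says that $\|\varphi\|_{L^4}\ll\|\varphi\|_{L^2}$ for every eigenfunction $\varphi$ on $\TT^2$. (It follows from Parseval's identity for $|\varphi|^2$, since a nonzero vector is a difference of two points of a circle in at most two ways.) Hence $\EE|\partial^\alpha G_j(y)|^4\ll\sigma_j^4$ for $|\alpha|\le4$. The same holds for the Gaussian $F_j$. By Cauchy--Schwarz, $\EE\|G_j\|^4+\EE\|F_j\|^4\ll R^4\sigma_j^4$.

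Replace the $G_j$ by the $F_j$ one at a time. At each step, expand $h$ to second order about the sum of the other $M-1$ terms. The two Taylor polynomials have the same expectation, so \eqref{taylor} with $n=3$ gives
\[
|\EE h(G^*)-\EE h(F)|\ll\tau^{-3}\sum_j\EE\big(\|G_j\|^3+\|F_j\|^3\big)\ll R^{51}\sum_j\sigma_j^3\le\frac1R.\qedhere
\]
\end{proof}

\subsection{Removing the noise}
The two lemmas give the coupling required by Proposition \ref{stable}.

\begin{prop}\label{coupling}
The waves $F$ and $G$ can be defined on one probability space so that
\[
\PP\Big(\sup_{B(2R)}|G-F|\ge R^{-14}\Big)\ll\frac1R.
\]
\end{prop}

\begin{proof}
Let $Z'$ be an independent copy of $Z$. Lemmas \ref{indep} and \ref{lind} are uniform in $A$, so the laws of $G+\tau Z$ and $F+\tau Z'$ are at total variation distance $O(1/R)$. Couple these two sums so that they agree with probability $1-O(1/R)$. Then sample $(G,Z)$ and $(F,Z')$ from their conditional laws given the sums. When the sums agree, $G-F=R^{-16}(Z'-Z)$. By \eqref{noise} and Markov's inequality, $\sup_{B(2R)}|Z'-Z|<R^2$ with probability $1-O(R^{-2})$.
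\end{proof}

\section{Concluding the proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Keep the notation of Section \ref{sec:derand}. Apply \eqref{sandwich} to $g(y)=f(z+y/\sqrt E)$, with $T=s\sqrt E$ and $r=R$. Since $\Phi_R\ll1$, we obtain
\[
\EE\,\Phi_R(G)-O(R/T)\le\frac{\cN_f(s,z)}{\pi s^2E}\le\EE\,\Phi(G).
\]
We have $T\ge R^2$, so by Propositions \ref{stable} and \ref{coupling} both bounds equal $c_{NS}(\mu_f)+O(1/R)$. This proves \eqref{additive}.

Next take $\theta=1/(C_0K)$. By Theorem \ref{EH}, an arc of length $\theta$ has $\mu_f$-measure at most
\[
K\big(\theta/2\pi+(\log E)^{-1/5}\big)\le1/C_0,
\]
because $K\le(\log E)^c$ and $E$ is large. Proposition \ref{lower} now gives \eqref{positive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $E\in S'$ we have $\ell^{1/20}\le N\le\ell^{3/5}$, so every flat $f$ has $K\le u(N)\le(\log E)^{o(1)}$. Once $E$ is large in terms of $u$ and $\epsilon$, Theorem \ref{quant} therefore applies to all flat $f$, all $s>E^{-1/2+\epsilon}$ and all $z$. Dividing \eqref{additive} by $c_{NS}(\mu_f)$ and using \eqref{positive}, we get
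\[
\frac{\cN_f(s,z)}{c_{NS}(\mu_f)\,\pi s^2E}=1+O\big(u(N)^{C_0}(\log E)^{-c}\big)=1+o(1).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} R. J. Adler, E. Moldavskaya, G. Samorodnitsky, \emph{On the existence of paths between points in high level excursion sets of Gaussian random fields}, Ann. Probab. 42 (2014), 1020--1053.

\bibitem{BMW} J. Benatar, D. Marinucci, I. Wigman, \emph{Planck-scale distribution of nodal length of arithmetic random waves}, J. Anal. Math. 141 (2020); arXiv:1710.06153.

\bibitem{Be} M. V. Berry, \emph{Regular and irregular semiclassical wavefunctions}, J. Phys. A 10 (1977), 2083--2091.

\bibitem{BB} E. Bombieri, J. Bourgain, \emph{A problem on sums of two squares}, Int. Math. Res. Not. (2015), no. 11, 3343--3407.

\bibitem{Bo} J. Bourgain, \emph{On toral eigenfunctions and the random wave model}, Israel J. Math. 201 (2014), 611--630.

\bibitem{BW} J. Buckley, I. Wigman, \emph{On the number of nodal domains of toral eigenfunctions}, Ann. Henri Poincar\'e 17 (2016), 3027--3062.

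\bibitem{EH} P. Erd\H{o}s, R. R. Hall, \emph{On the angular distribution of Gaussian integers with fixed norm}, Discrete Math. 200 (1999), 87--94.

\bibitem{HR} H. Halberstam, H.-E. Richert, \emph{On a result of R. R. Hall}, J. Number Theory 11 (1979), 76--89.

\bibitem{IR} M. Ingremeau, A. Rivera, \emph{A lower bound for the Bogomolny--Schmit constant for random monochromatic plane waves}, Math. Res. Lett. 26 (2019).

\bibitem{KW} P. Kurlberg, I. Wigman, \emph{Variation of the Nazarov--Sodin constant for random plane waves and arithmetic random waves}, Adv. Math. 330 (2018), 516--552.

\bibitem{NS1} F. Nazarov, M. Sodin, \emph{On the number of nodal domains of random spherical harmonics}, Amer. J. Math. 131 (2009), 1337--1357.

\bibitem{NS2} F. Nazarov, M. Sodin, \emph{Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions}, Zh. Mat. Fiz. Anal. Geom. 12 (2016), 205--278.

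\bibitem{P} D. Pollard, \emph{A User's Guide to Measure Theoretic Probability}, Cambridge University Press, 2002.

\bibitem{RS} \'A. Romaniega, A. Sartori, \emph{Nodal set of monochromatic waves satisfying the Random Wave Model}, arXiv:2011.03467.

\bibitem{S1} A. Sartori, \emph{Planck-scale number of nodal domains for toral eigenfunctions}, arXiv:1911.06247. All references are to the arXiv version.

\bibitem{S2} A. Sartori, \emph{Spectral quasi correlations and phase-transitions for the nodal length of Arithmetic Random Waves}, arXiv:2005.04698.

\bibitem{S3} A. Sartori, \emph{Asymptotic nodal length and log-integrability of toral eigenfunctions}, arXiv:2101.06985.

\bibitem{Z} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974), 189--201.

\end{thebibliography}

\end{document}
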